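\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Bounds for the zeros of the chromatic polynomial via deletion and contraction alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a half-page induction showing that the complex zeros of the chromatic
polynomial of a graph of maximum degree at most $\Delta$ have modulus less than
$(2e-1)\Delta<4.44\Delta$. This contains the bound $5.94\Delta$ of Jenssen, Patel
and Regts. The proof uses only the deletion--contraction identity, the triangle
inequality and the estimate $(1+1/\Delta)^\Delta\le e$.

Adding one more inequality to the induction lowers the radius to $3.78\Delta$.
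This contains the large girth theorem of the same authors, with no hypothesis on
the girth, and improves the general bound $4.25\Delta$ of Bencs and Regts.
\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, the number of proper colourings of $G$ with $q$
colours is a polynomial in $q$. This is the chromatic polynomial $\chi_G$, which
goes back to Birkhoff~\cite{Bir12}. Its complex roots are the \emph{chromatic
zeros} of $G$.

A graph of maximum degree at most $\Delta$ can be coloured greedily with
$\Delta+1$ colours, so it has no integer chromatic zero above $\Delta$. Whether
the complex zeros are also bounded in terms of $\Delta$ was asked by Biggs,
Damerell and Sands~\cite{BDS72} for regular graphs and by Brenti, Royle and
Wagner~\cite{BRW94} in general. Sokal~\cite{Sok01} proved a bound $K\Delta$ with
$K\le7.97$, and Borgs~\cite{Bor06} shortened the proof. The constant was lowered
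to $6.91$ by Fern\'andez and Procacci~\cite{FP08} (see also~\cite{JPS13}), and to
$5.94$ by Jenssen, Patel and Regts~\cite[Theorem~1.1]{JPR24}. The best previous
value that we know of is $4.25$, due to Bencs and Regts~\cite{BR25}. Refinements
for small degrees and for claw-free graphs appear in~\cite{FJP24,BR25,FP26}.

Our main purpose is to give a short and elementary proof of the theorem of
Jenssen, Patel and Regts. It comes out in the following stronger form, where
$2e-1<4.44$.

\begin{theorem}\label{thm:main}
Let $\Delta\ge1$ be an integer and let $G$ be a graph of maximum degree at most
$\Delta$. Then $\chi_G(x)\ne0$ for every $x\in\mathbb C$ with
$|x|\ge(2e-1)\Delta$.
\end{theorem}

With about one more page, the same induction gives a smaller disc.

\begin{theorem}\label{thm:sharper}
Theorem~\ref{thm:main} remains true with $3.78$ in place of $2e-1$.
\end{theorem}

For graphs of girth at least $g$, \cite[Theorem~1.2]{JPR24} gives a bound
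$K_g\Delta$ in which $K_g$ decreases to $3.859\ldots$ as $g\to\infty$. By
Theorem~\ref{thm:sharper} one may take $K_g=3.78$ for every $g\ge3$, so that
result follows as well. Theorem~\ref{thm:sharper} also improves the constants
$4.25$ for all graphs and $3.81$ for claw-free graphs in~\cite{BR25}. It does not
recover the constant $3.60$ obtained there for sufficiently large girth, nor the
constants obtained there for small $\Delta$.

\subsection{Approach}

The earlier proofs all start from an expansion of $\chi_G$. In
\cite{Sok01,Bor06,FP08,JPS13} it is written as the partition function of a
polymer model. The polymer weights are bounded by counting spanning trees, and a
convergence criterion is then verified. In \cite{JPR24,BR25} it is written as a
sum over forests by Whitney's Broken Circuit Theorem, and ratios of such sums are
controlled inductively. This calls for a suitable edge ordering, a structural
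lemma on broken circuits, bounds on tree generating functions, and a numerical
optimization.

We use no expansion, and apply deletion and contraction directly. The obstacle is
that contraction destroys the degree bound. However, if we only ever contract
edges at one vertex $v$, then every graph we meet consists of a graph $G$ of
maximum degree at most $\Delta$ together with some extra edges at $v$. We do not
try to show that the chromatic polynomial of such a graph is non-zero. We only
bound it \emph{from above} in terms of $G$ itself: adding $k$ edges at $v$
multiplies $|\chi_G(x)|$ by at most $(1+1/\Delta)^k$. We pair this with the lower
bound $|\chi_G(x)|\ge e\Delta\,|\chi_{G-v}(x)|$. Each of the two inequalities
supplies what is needed to prove the other.

Several ingredients come from earlier work. Proving zero-freeness by controlling
the effect of deleting one vertex is the scheme of~\cite{JPR24}, and descends from
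the inductive treatments of polymer models in~\cite{Dob96,BFP10}. Removing the
edges at a vertex one at a time and estimating the resulting contractions is the
strategy of Bencs and Regts~\cite{BR25}, whose work is the closest to ours. Our
upper bound takes the place of both their tree expansion of a contraction and the
tree generating function estimate that goes with it. Contraction into a single
vertex of unbounded degree is used in~\cite[Section~4]{JPR24} for the generating
function of all forests.

Section~\ref{sec:prelim} records the instances of deletion and contraction that
we need. Section~\ref{sec:proof} proves the two theorems, and
Section~\ref{sec:remarks} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

Throughout, $e$ is the base of the natural logarithm. We fix $x\in\mathbb C$ and
write $P(G):=\chi_G(x)$. The graph with no vertices has $P=1$, and adding an
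isolated vertex multiplies $P$ by $x$. For every edge $f$ of $G$ we have the
deletion--contraction identity
\begin{equation}\label{eq:dc}
P(G)=P(G\setminus f)-P(G/f),
\end{equation}
where parallel edges in $G/f$ are merged. (Sort the proper colourings of
$G\setminus f$ according to whether the ends of $f$ have the same colour.)

Let $G=(V,E)$ be a graph, $v\in V$ and $S\subseteq V$. We write $N(v)$ for the
neighbourhood of $v$ in $G$, and put $N[v]:=N(v)\cup\{v\}$ and
$S-v:=S\setminus\{v\}$. We enlarge $G$ in two ways:
\begin{itemize}
\item $G+vS$ is obtained by adding all missing edges between $v$ and $S-v$;
\item $G^S$ is obtained by adding a new vertex whose neighbourhood is $S$.
\end{itemize}

\begin{lemma}\label{lem:identities}
Let $G=(V,E)$ be a graph, let $w\in S\subseteq V$, and put
$S':=(S-w)\cup N(w)$. Then
\begin{equation}\label{eq:new}
P(G^S)=P(G^{S-w})-P\bigl(G+w(S-w)\bigr).
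\end{equation}
Moreover, if $v\in V$ and $w\notin N[v]$, then
\begin{equation}\label{eq:old}
P(G+vS)=P\bigl(G+v(S-w)\bigr)-P\bigl((G-w)+vS'\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:new}, apply \eqref{eq:dc} to the edge of $G^S$ between the new
vertex and $w$. Contracting it removes the new vertex and joins $w$ to $S-w$.

For \eqref{eq:old}, apply \eqref{eq:dc} to the edge $vw$ of $G+vS$. Since
$vw\notin E$, deleting it leaves $G+v(S-w)$. Contracting it removes $w$ from this
last graph and joins $v$ to $N(w)$.
\end{proof}

Suppose that $v$ has neighbours $u_1,\dots,u_d$ in $G$, and put $H:=G-v$ and
$U_i:=\{u_1,\dots,u_i\}$. Then $P(H^{U_0})=xP(H)$ and $H^{U_d}\cong G$, so $d$
applications of \eqref{eq:new} give
\begin{equation}\label{eq:vertex}
P(G)=xP(H)-\sum_{i=0}^{d-1}P(H+u_{i+1}U_i).
\end{equation}
This recursion is known; see for instance \cite[Section~3]{DGG21}.

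\section{Proof of the main results}\label{sec:proof}

Fix an integer $\Delta\ge1$ and put $\lambda:=1+1/\Delta$. Then
\[
\lambda^\Delta\le e\qquad\text{and}\qquad
\sigma_k:=\sum_{i=0}^{k-1}\lambda^i=\Delta(\lambda^k-1)\quad(k\ge0).
\]

\subsection{The short proof}

\begin{claim}\label{cl:main}
Let $|x|\ge(2e-1)\Delta$. For every graph $G=(V,E)$ of maximum degree at most
$\Delta$,
\begin{itemize}
\item[(i)] $|P(G)|\ge e\Delta\,|P(G-v)|$ for all $v\in V$;
\item[(ii)] $|P(G+vS)|\le\lambda^{|S|}\,|P(G)|$ for all $v\in V$ and
$S\subseteq V$.
\end{itemize}
\end{claim}

Note that no degree condition is imposed on $G+vS$.

\begin{proof}
We use induction on $|V|$. There is nothing to prove when $V=\emptyset$.

For (i), use \eqref{eq:vertex} and apply (ii) to the smaller graph $H=G-v$. Since
$\sigma_d\le\sigma_\Delta\le(e-1)\Delta$, we get
\[
|P(G)|\ge\Bigl(|x|-\sum_{i=0}^{d-1}\lambda^i\Bigr)|P(H)|
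\ge\bigl(|x|-(e-1)\Delta\bigr)|P(H)|\ge e\Delta\,|P(H)|.
\]

Now that (i) holds at every vertex of $G$, we prove (ii) by a second induction,
on $k=|S|$. The case $k=0$ is trivial, so choose $w\in S$. If $w\in N[v]$, then
$G+vS=G+v(S-w)$ and we are done. Otherwise \eqref{eq:old} applies, with
$|S'|\le k-1+\Delta$. Bound its first term by the induction on $k$, and its second
term by (ii) for the smaller graph $G-w$. Together with (i) at the vertex $w$,
this gives
\begin{align*}
|P(G+vS)|&\le\lambda^{k-1}|P(G)|+\lambda^{k-1+\Delta}|P(G-w)|\\
&\le\lambda^{k-1}\Bigl(1+\frac{\lambda^\Delta}{e\Delta}\Bigr)|P(G)|
\le\lambda^k|P(G)|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete the vertices of $G$ one at a time. By (i),
$|\chi_G(x)|\ge(e\Delta)^{|V|}>0$.
\end{proof}

\begin{remark}\label{rem:b}
For any $b>0$ the same proof works with $\lambda=1+b/\Delta$ and with
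$e^b\Delta/b$ in place of $e\Delta$. It then gives the constant $(2e^b-1)/b$,
whose minimum is about $4.311$. The reciprocal $0.23196\ldots$ of this minimum is
also the constant in Groeneveld's convergence bound for the virial expansion of a
repulsive gas; see~\cite{Jan20}.
\end{remark}

\subsection{A smaller constant}

In proving (i) we bounded each term of \eqref{eq:vertex} by its absolute value.
One does better by splitting off a main term and bounding only the error, a
principle that also drives the improvements in~\cite{JPR24,BR25}. We compare
joining $S$ to an old vertex with joining $S$ to a new one, and set
\[
D(G,v,S):=xP(G+vS)-P(G^S).
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharper}]
Let $r:=|x|\ge3.78\Delta$. We show by induction on $|V|$ that every graph
$G=(V,E)$ of maximum degree at most $\Delta$ satisfies (i) and (ii) of
Claim~\ref{cl:main}, and also
\begin{itemize}
\item[(iii)] $|D(G,v,S)|\le\sigma_{|S|}\,|P(G)|$ for all $v\in V$ and
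$S\subseteq V$.
\end{itemize}
The theorem then follows from (i) as before. The case $V=\emptyset$ is again
vacuous.

\smallskip
\emph{Proof of} (i). We keep the notation of \eqref{eq:vertex}. By (i) for
smaller graphs, $P(H)\ne0$. Put $y_i:=|P(H^{U_i})/P(H)|$. Then $y_0=r$, and we
must show that $y_d\ge e\Delta$. By \eqref{eq:new} and the definition of $D$,
\[
P(H^{U_{i+1}})=\Bigl(1-\frac1x\Bigr)P(H^{U_i})-\frac1x\,D(H,u_{i+1},U_i),
\]
so (iii) for $H$ gives $y_{i+1}\ge(1-1/r)y_i-\sigma_i/r$ for $0\le i<d$. Let
\[
\varepsilon_i:=\frac1r\sum_{j=0}^{i-1}(\sigma_j-j).
\]
These numbers are non-negative and non-decreasing, because $\sigma_j\ge j$. We
have $y_i\ge r-i-\varepsilon_i$ for $0\le i\le d$. Indeed this holds for $i=0$,
and if it holds for some $i<d$, then
\[
y_{i+1}\ge\Bigl(1-\frac1r\Bigr)(r-i)-\varepsilon_i-\frac{\sigma_i}{r}
=r-(i+1)-\varepsilon_{i+1}.
\]
By the binomial theorem $\sigma_j-j=\sum_{m\ge2}\binom jm\Delta^{1-m}$, and hence
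\[
r\varepsilon_\Delta=\sum_{m\ge2}\binom{\Delta}{m+1}\Delta^{1-m}
\le\Delta^2\sum_{m\ge2}\frac1{(m+1)!}=\Bigl(e-\frac52\Bigr)\Delta^2
<0.22\Delta^2.
\]
Thus $\varepsilon_\Delta<0.06\Delta$, and
$y_d\ge r-\Delta-\varepsilon_\Delta>2.72\Delta>e\Delta$.

\smallskip
\emph{Proof of} (ii). The argument in Claim~\ref{cl:main} used only (i) for $G$
and (ii) for smaller graphs, and not the assumption on $|x|$. It therefore applies
unchanged.

\smallskip
\emph{Proof of} (iii). Let $|S|=k\ge1$ and $w\in S$. Since
$D(G,v,\emptyset)=0$ and $\sigma_k=\sigma_{k-1}+\lambda^{k-1}$, it suffices to
show that
\begin{equation}\label{eq:increment}
|D(G,v,S)-D(G,v,S-w)|\le\lambda^{k-1}|P(G)|.
\end{equation}
The neighbourhood of $w$ in $G+w(S-w)$ is $S'=(S-w)\cup N(w)$, so this graph is
isomorphic to $(G-w)^{S'}$. Lemma~\ref{lem:identities} therefore gives
\[
D(G,v,S)-D(G,v,S-w)=
\begin{cases}
P\bigl(G+w(S-w)\bigr)&\text{if }w\in N[v],\\
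-D(G-w,v,S')&\text{if }w\notin N[v],
\end{cases}
\]
where in the first case we used $G+vS=G+v(S-w)$. In the first case,
\eqref{eq:increment} is (ii) for $G$ at the vertex $w$. In the second case, (iii)
for $G-w$ and (i) for $G$ give
\[
|D(G-w,v,S')|\le\sigma_{k-1+\Delta}\,|P(G-w)|
\le\Delta\lambda^{k-1+\Delta}\,\frac{|P(G)|}{e\Delta}
\le\lambda^{k-1}|P(G)|.
\]
This proves \eqref{eq:increment} and completes the induction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsubsection*{The limit of the method}
For $G=K_{\Delta+1}$ we have $P(G)=(x-\Delta)P(G-v)$, so inequality (i) fails for
real $x$ with $\Delta<x<(1+e)\Delta$. Changing the parameter in
Remark~\ref{rem:b} does not help, since $e^b/b\ge e$. An induction containing (i)
therefore cannot give a constant below $1+e=3.718\ldots$, and
Theorem~\ref{thm:sharper} is within $0.07$ of this. We do not know whether (i)
holds whenever $|x|\ge(1+e)\Delta$.

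\subsubsection*{The true zero-free region}
The best constant in Theorem~\ref{thm:main} is presumably much smaller. Complete
bipartite graphs give a lower bound of about $1.59$; see \cite[Section~9]{Sok05}
and the discussion in~\cite{BR25}. Sokal has also conjectured that
$\chi_G(x)\ne0$ whenever $\operatorname{Re}x>\Delta$ \cite[Section~9]{Sok05}. Our
estimates depend on $x$ only through $|x|$, and it would be interesting to have a
version of (ii) that is sensitive to the argument of $x$.

\end{document}
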